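\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asmp}[thm]{Assumption}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}

\title{A short proof of the orbifold description of the Longo-Rehren
quantum double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Delta$ be a finite braided system of endomorphisms whose degenerate
sectors form the dual of an abelian group, and let $\hD$ be a minimal
non-degenerate extension. Sato proved that the quantum double of $\Delta$ is
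M\"uger's crossed product of a subcategory of $\hD\otimes\hD^{op}$. We derive
this theorem from one multiplicity formula, which we obtain by taking the trace
of an averaging projection. The factorization of the double of $\hD$, the global
index of a quantum double and the double centralizer theorem, on which the known
proofs rest, become consequences. The same formula gives Sato's expression for
the Reshetikhin-Turaev invariant of the quantum double.
\end{abstract}

\section{Introduction}

The Longo-Rehren subfactor \cite{LRe} attaches to a finite system of
endomorphisms $\Delta$ a modular category $D(\Delta)$, its quantum double. If
$\Delta$ has a non-degenerate braiding, then $D(\Delta)$ is just
$\Delta\otimes\Delta^{op}$. A degenerate braiding leads to an orbifold instead:
some pairs of sectors are identified and others split. This was worked out for
the grading zero parts of $SU(2)_k$ and $SU(3)_k$ by Evans and Kawahigashi
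\cite{EK}, following Ocneanu, and for $SU(N)_k$ by Izumi \cite{Izumi}.

Sato found the general statement. If $\hD\supset\Delta$ is a minimal
non-degenerate extension and the degenerate part $\Delta^d$ is the
representation category of a finite abelian group, then
\[
 D(\Delta)\simeq(\hD\otimes\hD^{op}\cap{\Delta^d}')\rtimes\Delta^d,
\]
with $\Delta^d$ embedded diagonally \cite[Theorem 4.3]{Sato}. He first
identifies $\alpha$-induction for a crossed product by a group dual with
M\"uger's crossed product. He then recognizes an inclusion between two
Longo-Rehren subfactors as such a crossed product, using Izumi's structure
theory and the factorization $D(\hD)\simeq\hD\otimes\hD^{op}$. A comparison of
global indices finishes the proof.

The shortest route we know in the later literature goes through gradings.
Gelaki, Naidu and Nikshych \cite[Corollary 3.7]{GNN} describe the center of the
trivial component of a graded fusion category, and Etingof, Nikshych and Ostrik
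\cite[Proposition 2.9(ii)]{ENO2} give a brief proof of their result. That proof
draws on the surjectivity of the functor restricting half-braidings, on
Brugui\`eres' theorem \cite{Br} on factoring a functor through a
de-equivariantization, and on the dimensions of centers and
de-equivariantizations. To reach Sato's statement one adds the factorization
theorem \cite{Izumi,Muger2} and the double centralizer theorem \cite{Muger3}.
Another route is the theory of \'etale algebras \cite{DMNO}.

The proof below assumes none of these results. For $\lambda,\mu\in\hD$, the
braiding and its opposite give a half-braiding $\bar\mu^-\lambda^+$ on
$\bar\mu\lambda$. We show by a short computation that every half-braiding $X$
with respect to $\Delta$ satisfies
\[
 \sum_{\lambda,\mu\in\hD_0}d(\lambda)d(\mu)\dim\Hom(X,\bar\mu^-\lambda^+)
 =\frac{\dim\hD}{\dim\Delta}\,d(X).
\]
This identity does three jobs. Since its right hand side is positive, every
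irreducible object of $D(\Delta)$ occurs in some $\bar\mu^-\lambda^+$. For
$X=id$ it gives the double centralizer theorem, which tells us which pairs
$(\lambda,\mu)$ occur. Read in the fusion ring, it gives Sato's surgery formula
\cite[Theorem 5.3]{Sato}. The intertwiners of the crossed product are then
matched with those of $D(\Delta)$ by Schur's lemma.

The tools are not new. The half-braidings $\bar\mu^-\lambda^+$ were used by
Izumi \cite{Izumi}, and their intertwiners were studied further in \cite{BEK}.
The averaging projection is M\"uger's \cite[Section 3.3]{Muger2}, and the
killing property of a non-degenerate braiding goes back to Rehren \cite{Re}; we
prove both. For $\Delta=\hD$, graphical proofs of the factorization theorem
were given by Hardiman \cite{Ha} and by Guu and Tham \cite{GT}. The latter is
closest to our method: in that case our idempotent $p_\mu$ is, up to
conventions, their coupling morphism, from which they build an inverse functor
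and four natural transformations. We need only its trace. Finally, once the
relevant functor is known to be surjective, an identity of the above kind
follows from Frobenius-Perron theory \cite[Section 8]{ENO1}. Our contribution
is to prove the identity first and directly, for an arbitrary subsystem, and to
deduce the rest from it.

Sec.2 fixes the definitions. The multiplicity formula is proved in Sec.3 and the
orbifold description in Sec.4. In Sec.5 we deduce the formula for the
Reshetikhin-Turaev invariant.

\section{Preliminaries}

\subsection{Braided systems and half-braidings}

{\it Braided systems.}
Let $M$ be an infinite factor and $\hD_0$ a finite system of irreducible
endomorphisms of $M$ of finite index. Its elements are mutually inequivalent,
include $id$, and are closed under conjugation and irreducible decomposition of
products. Their finite direct sums form a $C^*$-tensor category $\hD$. We use
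the same notation for a subsystem $\Delta_0\subset\hD_0$, and put
$\dim\Delta=\sum_{\xi\in\Delta_0}d(\xi)^2$ and
$N_{\xi\eta}^\zeta=\dim\Hom(\zeta,\xi\eta)$. The tensor product of arrows is
written $\times$.

Let $\ve$ be a unitary braiding on $\hD$, and set
\[
 \ve^+=\ve,\qquad \ve^-(\lambda,\mu)=\ve(\mu,\lambda)^*,\qquad
 m(\lambda,\mu)=\ve(\mu,\lambda)\ve(\lambda,\mu).
\]
The centralizer $\Delta'$ is given by the subsystem $\Delta'_0$ of all
$\lambda\in\hD_0$ with $m(\lambda,\xi)=1$ for every $\xi\in\Delta_0$.
Throughout, $\hD$ is {\it non-degenerate}, that is, $\hD'_0=\{id\}$. The
degenerate part of $\Delta$ is $\Delta^d=\Delta\cap\Delta'$, and the extension
$\hD\supset\Delta$ is {\it minimal} if $\Delta'=\Delta^d$.

\medskip\noindent
{\it Partial traces.}
Let $\Phi_\xi$ be $d(\xi)$ times the standard left inverse of $\xi$ \cite{LR}.
It maps $\Hom(\xi\rho,\xi\pi)$ to $\Hom(\rho,\pi)$ and satisfies
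\[
 \Phi_\xi(1)=d(\xi),\qquad \Phi_\xi(\xi(a)x\xi(b))=a\Phi_\xi(x)b,\qquad
 \Phi_{\xi\eta}=\Phi_\eta\Phi_\xi.
\]
If isometries $v_i$ decompose $\xi$ as $\oplus_i\xi_i$, then
$\Phi_\xi(x)=\sum_i\Phi_{\xi_i}(v_i^*xv_i)$. The restriction $\Tr_\xi$ of
$\Phi_\xi$ to $\Hom(\xi,\xi)$ is positive and faithful, and
$\Tr_\xi(st)=\Tr_\eta(ts)$ for $t\in\Hom(\xi,\eta)$, $s\in\Hom(\eta,\xi)$.

\medskip\noindent
{\it Half-braidings.}
Fix a subsystem $\Delta_0$. Let $\cZ$ be the category of pairs $X=(\rho,e)$,
where $\rho\in\hD$ and the unitaries $e(\xi)\in\Hom(\rho\xi,\xi\rho)$,
$\xi\in\Delta$, satisfy
\begin{equation}\label{hb}
 e(\xi\eta)=\xi(e(\eta))e(\xi),\qquad
 v\,e(\xi)=e(\eta)\rho(v)\quad(v\in\Hom(\xi,\eta)).
\end{equation}
In particular $e(id)=1$. We put $d(X)=d(\rho)$. For $Y=(\pi,f)$, the arrows and
the product are
\begin{align*}
 \Hom(X,Y)&=\{t\in\Hom(\rho,\pi)\mid f(\xi)\,t\,e(\xi)^*=\xi(t)
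 \text{ for all }\xi\in\Delta_0\},\\
 XY&=(\rho\pi,\ \xi\mapsto e(\xi)\rho(f(\xi))).
\end{align*}
This is a $C^*$-tensor category with direct sums, subobjects and finite
dimensional spaces of arrows, so each object is a finite sum of irreducible
ones. The pairs with $\rho\in\Delta$ form the center $Z(\Delta)$, whose
braiding from $XY$ to $YX$ is $e(\pi)$.

\medskip\noindent
{\it The quantum double.}
Let $\iota:B_\Delta\hookrightarrow M\otimes M^{op}$ be the Longo-Rehren
inclusion of $\Delta$. The quantum double $D(\Delta)$ consists of the
endomorphisms $\beta$ of $B_\Delta$ for which $\iota\beta$ is a finite sum of
subsectors of the $(\xi\otimes id)\iota$, $\xi\in\Delta_0$. We use its standard
description: for any finite system, braided or not, $D(\Delta)$ is equivalent
to $Z(\Delta)$ as a $C^*$-tensor category, and it gets its braiding from this
equivalence (\cite[Lemma 4.5, Theorem 4.6]{Izumi}; see also
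\cite[Section 2.2]{BEK} and \cite{Muger2}). From now on we identify
$D(\Delta)$ with $Z(\Delta)$. Nothing else about the inclusion is needed.

\medskip\noindent
{\it The canonical functor.}
Each $\lambda\in\hD$ gives two objects
$\lambda^\pm=(\lambda,\ve^\pm(\lambda,\cdot))$ of $\cZ$. Both
$\lambda\mapsto\lambda^\pm$ are tensor $*$-functors, so $\bar\mu^-$ is a
conjugate of $\mu^-$. For $\lambda,\mu\in\hD_0$, Schur's lemma gives
\begin{equation}\label{schur}
 \dim\Hom(id,\bar\mu^-\lambda^+)=\dim\Hom(\mu^-,\lambda^+)=
 \begin{cases}1&\text{if }\lambda=\mu\in\Delta'_0,\\
 0&\text{otherwise.}\end{cases}
\end{equation}

Let $j:M\to M^{op}$ be the anti-linear isomorphism and $\mu^{op}=j\mu j^{-1}$.
The category $\hD\otimes\hD^{op}$ is braided by $\ve\otimes j(\ve)$. As for any
braided category (see \cite[Section 7]{Muger2}), the two functors combine to a
tensor $*$-functor
\[
 \Theta:\hD\otimes\hD^{op}\longrightarrow\cZ,\qquad
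 \Theta(\lambda\otimes\mu^{op})=\bar\mu^-\lambda^+,\qquad
 \Theta(s\otimes j(t))=\bar t\times s,
\]
where $\bar t$ is the conjugate intertwiner. For
$a_i=\lambda_i\otimes\mu_i^{op}$, its tensor structure
$\Theta(a_1)\Theta(a_2)\to\Theta(a_1a_2)$ is the unitary
$J_{12}=\ve(\bar\mu_1\lambda_1,\bar\mu_2)$. Since the conjugate of
$\ve(\mu_1,\mu_2)$ is $\ve(\bar\mu_1,\bar\mu_2)^*$, we have
\[
 J_{21}^*\,\Theta(\ve(a_1,a_2))\,J_{12}
 =\ve^-(\bar\mu_1,\bar\mu_2\lambda_2)\,
 \bar\mu_1(\ve^+(\lambda_1,\bar\mu_2\lambda_2)).
\]
The right hand side is the half-braiding of $\Theta(a_1)$. Thus $\Theta$ is
braided on any tensor subcategory that it maps into $D(\Delta)$. We suppress
$J$ below.

\subsection{M\"uger's crossed product}

We recall the definition \cite{Muger1}, in a form free of bases. Let $\cB$ be a
braided $C^*$-tensor category as above, $\cS\subset\cB\cap\cB'$ the subcategory
given by a subsystem $\cS_0$, and $H$ a unitary symmetric tensor functor from
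$\cS$ to finite dimensional Hilbert spaces. The category $\cB\rtimes_0\cS$ has
the objects of $\cB$ and the arrows
\begin{equation}\label{cphom}
 \Hom_\rtimes(a,b)=\bigoplus_{s\in\cS_0}\Hom(sa,b)\otimes H(s).
\end{equation}
Symbols $t\otimes\psi$ with arbitrary $s\in\cS$ are reduced to these by the rule
$t\otimes H(v)\psi=t(v\times1_a)\otimes\psi$ for arrows $v$ of $\cS$. Let
$t\in\Hom(sa,b)$, $t'\in\Hom(s'a',b')$, $\psi\in H(s)$ and $\psi'\in H(s')$,
and write $\psi\psi'\in H(ss')$ for the product vector. The operations are
\begin{align}
 (t\otimes\psi)\circ(t'\otimes\psi')
 &=t(1_s\times t')\otimes\psi\psi'\qquad(b'=a),\label{cp1}\\
 (t\otimes\psi)\times(t'\otimes\psi')
 &=(t\times t')(1_s\times\ve(s',a)\times1_{a'})\otimes\psi\psi',\label{cp2}\\
 (t\otimes\psi)^*
 &=(R_s^*\times1_a)(1_{\bar s}\times t^*)\otimes\bar\psi.\label{cp3}
\end{align}
Here $R_s\in\Hom(id,\bar ss)$ is a standard solution of the conjugate equations,
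and $\bar\psi\in H(\bar s)$ is determined by $H(R_s)^*(\bar\psi\times1)=\psi^*$.
The braiding and the conjugates come from $\cB$ through $t\mapsto t\otimes1$.
The {\it crossed product} $\cB\rtimes\cS$ is the completion of
$\cB\rtimes_0\cS$ under subobjects.

The choice of $H$ does not matter. We need this only when all $s\in\cS_0$ have
dimension one. Then the tensor structures of two choices differ by a symmetric
$\mathbb T$-valued $2$-cocycle on the abelian group $\cS_0$. Such a cocycle is a
coboundary because $\mathbb T$ is divisible, so the two choices are isomorphic.

\section{A multiplicity formula for half-braidings}

In this section $\Delta_0$ is an arbitrary subsystem of $\hD_0$.

\begin{lem}[cf. \cite{Muger2}]\label{average}
For $X=(\rho,e)$ and $Y=(\pi,f)$ in $\cZ$, the map
\[
 P(t)=\frac1{\dim\Delta}\sum_{\xi\in\Delta_0}
 d(\xi)\,\Phi_\xi\bigl(f(\xi)\,t\,e(\xi)^*\bigr)
\]
is an idempotent on $\Hom(\rho,\pi)$ with range $\Hom(X,Y)$.
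\end{lem}

\noindent
{\it Proof.}
Clearly $P$ fixes $\Hom(X,Y)$ pointwise. Put
$T_\xi(t)=\Phi_\xi(f(\xi)te(\xi)^*)$. By (\ref{hb}),
$T_\eta T_\xi=T_{\xi\eta}=\sum_\zeta N_{\xi\eta}^\zeta T_\zeta$. Since
$\sum_\xi d(\xi)N_{\xi\eta}^\zeta=d(\eta)d(\zeta)$, we get $T_\eta P=d(\eta)P$
for $\eta\in\Delta_0$.

Let $t$ lie in the range of $P$, and put $x=f(\eta)te(\eta)^*$ and $y=\eta(t)$.
Both $x^*x$ and $y^*y$ have trace $d(\eta)\Tr_\rho(t^*t)$. So does $y^*x$,
because $\Phi_\eta(y^*x)=t^*T_\eta(t)=d(\eta)t^*t$. Hence $(x-y)^*(x-y)$ has
trace zero and $x=y$. This means that $t\in\Hom(X,Y)$. \hfill $\Box$

\medskip
Apply the lemma to the whole system $\hD_0$, with $X=\xi^-$, $Y=\xi^+$ and
$t=1$. By (\ref{schur}) and non-degeneracy, we obtain the killing property
\begin{equation}\label{kill}
 \sum_{\mu\in\hD_0}d(\mu)\,\Phi_\mu(m(\mu,\xi))=\delta_{\xi,id}\dim\hD
 \qquad(\xi\in\hD_0).
\end{equation}

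\begin{prop}\label{mult}
Every $X=(\rho,e)$ in $\cZ$ satisfies
\[
 \sum_{\lambda,\mu\in\hD_0}d(\lambda)d(\mu)\dim\Hom(X,\bar\mu^-\lambda^+)
 =\frac{\dim\hD}{\dim\Delta}\,d(X).
\]
\end{prop}

\noindent
{\it Proof.}
Let $p_\mu\in\Hom(\mu\rho,\mu\rho)$ be $P(1)$ for the pair $\mu^-X$,
$(\mu\rho)^+$. With $u_\xi=\ve(\rho,\xi)e(\xi)^*$, this reads
\[
 p_\mu=\frac1{\dim\Delta}\sum_{\xi\in\Delta_0}d(\xi)\,
 \Phi_\xi\bigl(\ve(\mu,\xi)\,\mu(u_\xi)\,\ve(\xi,\mu)\bigr).
\]
We show that both sides of the formula equal
$\sum_\mu d(\mu)\Tr_{\mu\rho}(p_\mu)$.

For $t\in\Hom(\mu\rho,\lambda)$ we have
$\ve(\lambda,\xi)t=\xi(t)\ve(\mu\rho,\xi)$, so the map $P$ for the pair
$\mu^-X$, $\lambda^+$ is $t\mapsto tp_\mu$. By Lemma \ref{average}, the block of
$p_\mu$ belonging to $\lambda\in\hD_0$ is therefore an idempotent matrix of rank
$\dim\Hom(\mu^-X,\lambda^+)$. Frobenius reciprocity gives
\[
 \Tr_{\mu\rho}(p_\mu)
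 =\sum_{\lambda\in\hD_0}d(\lambda)\dim\Hom(X,\bar\mu^-\lambda^+).
\]
On the other hand, the trace is cyclic, so
\[
 \Tr_{\xi\mu\rho}\bigl(\ve(\mu,\xi)\mu(u_\xi)\ve(\xi,\mu)\bigr)
 =\Tr_{\mu\xi\rho}\bigl(m(\mu,\xi)\mu(u_\xi)\bigr)
 =\Tr_{\xi\rho}\bigl(\Phi_\mu(m(\mu,\xi))\,u_\xi\bigr).
\]
Multiply by $d(\mu)d(\xi)/\dim\Delta$ and sum over $\mu$ and $\xi$. By
(\ref{kill}) only $\xi=id$ survives. As $u_{id}=1$, the sum is
$d(\rho)\dim\hD/\dim\Delta$. \hfill $\Box$

\begin{cor}[\cite{Izumi,Muger3}]\label{dct}
$\Delta''=\Delta$.
\end{cor}

\noindent
{\it Proof.}
For $X=id$, Proposition \ref{mult} and (\ref{schur}) give
$\dim\Delta'=\dim\hD/\dim\Delta$. The same holds with $\Delta'$ in place of
$\Delta$, so $\dim\Delta''=\dim\Delta$. Since $\Delta\subset\Delta''$, they are
equal. \hfill $\Box$

\section{The quantum double as a crossed product}

From now on we make the following assumption.

\begin{asmp}\label{abelian}
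Every $\sigma\in\Delta'_0$ has $d(\sigma)=1$.
\end{asmp}

It holds when the extension is minimal and $\Delta^d$ is equivalent to the
category $U(G)$ of unitary representations of a finite abelian group $G$.

The automorphisms $\hat\sigma=\sigma\otimes\sigma^{op}$, $\sigma\in\Delta'_0$,
form a subsystem $\cS_0$ in $\hD\otimes\hD^{op}$. Let
$\cB=\hD\otimes\hD^{op}\cap\cS'$ be its centralizer.

\begin{lem}\label{charge}
Let $\lambda,\mu\in\hD_0$ and let $\nu$ be any irreducible subsector of
$\bar\mu\lambda$. Then $\lambda\otimes\mu^{op}\in\cB$ if and only if
$\nu\in\Delta$.
\end{lem}

\noindent
{\it Proof.}
For $\sigma\in\Delta'_0$ the endomorphism $\sigma\lambda$ is irreducible, so
$m(\sigma,\lambda)$ is a scalar $\chi_\lambda(\sigma)$ of modulus one. By the
braiding-fusion equations these scalars multiply under products and pass to
subsectors. Hence $\chi_{\bar\mu}=\overline{\chi_\mu}$ and
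$\chi_\nu=\chi_\lambda\overline{\chi_\mu}$. As $j$ is anti-linear,
$m(\hat\sigma,\lambda\otimes\mu^{op})=\chi_\nu(\sigma)$. So
$\lambda\otimes\mu^{op}\in\cB$ exactly when $\nu\in\Delta''$, and Corollary
\ref{dct} applies. \hfill $\Box$

\medskip
Taking $\lambda=\mu=\sigma$ and $\nu=id$ shows that $\cS\subset\cB$, and hence
$\cS\subset\cB\cap\cB'$.

\begin{thm}\label{main1}
Under Assumption \ref{abelian}, the restriction of $\Theta$ to $\cB$ extends to
an equivalence of braided $C^*$-tensor categories $\cB\rtimes\cS\to D(\Delta)$.
In particular, if $\hD\supset\Delta$ is a minimal non-degenerate extension and
$\Delta^d\cong U(G)$ with $G$ abelian, then
\[
 D(\Delta)\simeq(\hD\otimes\hD^{op}\cap{\Delta^d}')\rtimes\Delta^d,
\]
where $\Delta^d$ is embedded by $\sigma\mapsto\sigma\otimes\sigma^{op}$ for
$\sigma\in\Delta^d_0$.
\end{thm}

\noindent
{\it Proof.}
By Lemma \ref{charge}, $\Theta$ maps $\cB$ into $D(\Delta)$, so it is braided
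on $\cB$. Each $\Theta(\hat\sigma)$ has dimension one and contains $id$ by
(\ref{schur}), so it is equivalent to $id$. Therefore
$H(s)=\Hom(id,\Theta(s))$ is a unitary symmetric tensor functor from $\cS$ to
Hilbert spaces. We form the crossed product with this $H$, and extend $\Theta$
to $\cB\rtimes_0\cS$ by
\[
 \tilde\Theta(t\otimes\psi)=\Theta(t)\,(\psi\times1_{\Theta(a)}),
 \qquad t\in\Hom(sa,b),\ \psi\in H(s).
\]
This respects (\ref{cp1}) by the interchange law. It respects (\ref{cp2})
because $\Theta(\ve(s',a))(\psi'\times1)=1\times\psi'$, by naturality of the
braiding of $D(\Delta)$. It respects (\ref{cp3}) because
$\Theta(R_s)^*(\bar\psi\times1)=\psi^*$. So $\tilde\Theta$ is a braided tensor
$*$-functor.

Next, $\tilde\Theta$ is fully faithful. By Frobenius reciprocity and additivity,
it is enough to consider the map $\Hom_\rtimes(id,b)\to\Hom(id,\Theta(b))$ for
$b=\lambda\otimes\mu^{op}\in\cB$ with $\lambda,\mu\in\hD_0$. If $b\in\cS_0$,
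this is the identity map of $H(b)$. Otherwise both spaces vanish, by
(\ref{cphom}) and (\ref{schur}).

Since $D(\Delta)$ has subobjects, $\tilde\Theta$ extends to a fully faithful
braided tensor $*$-functor on $\cB\rtimes\cS$. Let $X\in D(\Delta)$ be
irreducible. By Proposition \ref{mult} it is a subobject of some
$\Theta(\lambda\otimes\mu^{op})$ with $\lambda,\mu\in\hD_0$. Then
$\bar\mu\lambda$ has a subsector in $\Delta$, so $\lambda\otimes\mu^{op}\in\cB$
by Lemma \ref{charge}. Thus the functor is essentially surjective.
\hfill $\Box$

\begin{rem}
{\rm (1)} Corollary \ref{dct}, applied in $\hD\otimes\hD^{op}$, gives
$\cB'=\cS$. So $\cS$ is the whole degenerate part of $\cB$, and $\cB\rtimes\cS$
is its modular closure. \\
{\rm (2)} The case $\Delta=\hD$ is the factorization
$D(\hD)\simeq\hD\otimes\hD^{op}$. \\
{\rm (3)} Assumption \ref{abelian} requires neither minimality nor evenness of
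$\Delta^d$. This extra generality can also be obtained from \cite{GNN,ENO2}.
\end{rem}

\section{Application to the Reshetikhin-Turaev invariant}

Let $\cC$ be a modular category with twists $\omega_X$ and Gauss sum
$g_\cC=\sum_{X\in\cC_0}\omega_X^{-1}d(X)^2$. Let $L$ be a framed link in $S^3$
with $n$ components, whose linking matrix has signature $k$, and let $M_L$ be
the closed 3-manifold obtained by surgery on $L$. If $F_\cC$ denotes the
invariant of colored framed links, the Reshetikhin-Turaev invariant
\cite{Turaev} is
\[
 \tau_\cC(M_L)=g_\cC^{\,k}\,(\dim\cC)^{-(k+n+1)/2}
 \sum_{X\in\cC_0^n}\ \prod_{i=1}^nd(X_i)\,F_\cC(L;X).
\]
Following \cite{Sato}, for $\lambda,\mu\in\hD_0$ we write
\[
 [\lambda,\mu]_\Delta=\frac1{\dim\hD}\sum_{\nu\in\Delta_0}
 N_{\lambda\bar\mu}^\nu d(\nu).
\]

\begin{lem}\label{kirby}
In the complexified fusion ring of $D(\Delta)$,
\begin{equation}\label{color}
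 \sum_{X\in D(\Delta)_0}d(X)[X]=\dim\Delta\sum_{\lambda,\mu\in\hD_0}
 [\lambda,\mu]_\Delta\,[\Theta(\lambda\otimes\mu^{op})],
\end{equation}
where only pairs with $\lambda\otimes\mu^{op}\in\cB$ have non-zero
coefficients. Moreover $\dim D(\Delta)=(\dim\Delta)^2$ and
$g_{D(\Delta)}=\dim\Delta$.
\end{lem}

\noindent
{\it Proof.}
By Lemma \ref{charge}, $[\lambda,\mu]_\Delta=d(\lambda)d(\mu)/\dim\hD$ if
$\lambda\otimes\mu^{op}\in\cB$. Otherwise $[\lambda,\mu]_\Delta=0$ and
$\Theta(\lambda\otimes\mu^{op})$ contains no irreducible object of $D(\Delta)$.
So the coefficients of $[X]$ on the two sides of (\ref{color}) agree by
Proposition \ref{mult}.

Apply to (\ref{color}) first the dimension and then the trace of the twist,
both of which $\Theta$ preserves on $\cB$. We use
$N_{\lambda\bar\mu}^\nu=N_{\mu\nu}^\lambda$, the balancing identity
$\sum_\lambda N_{\mu\nu}^\lambda d(\lambda)\omega_\lambda
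=\omega_\mu\omega_\nu\Tr_{\mu\nu}(m(\mu,\nu))$, and (\ref{kill}). This gives
\begin{align*}
 \dim D(\Delta)&=\frac{\dim\Delta}{\dim\hD}
 \sum_{\nu\in\Delta_0}\sum_{\mu\in\hD_0}d(\nu)^2d(\mu)^2=(\dim\Delta)^2,\\
 \overline{g_{D(\Delta)}}&=\frac{\dim\Delta}{\dim\hD}
 \sum_{\nu\in\Delta_0}d(\nu)\omega_\nu
 \sum_{\mu\in\hD_0}d(\mu)\Tr_{\mu\nu}(m(\mu,\nu))=\dim\Delta,
\end{align*}
as claimed. \hfill $\Box$

\begin{thm}\label{main2}
Under Assumption \ref{abelian}, and in particular for a minimal non-degenerate
extension with $\Delta^d\cong U(G)$ and $G$ abelian,
\[
 \tau_{D(\Delta)}(M_L)=\frac1{\dim\Delta}\sum_{\lambda,\mu\in\hD_0^n}\
 \prod_{i=1}^n[\lambda_i,\mu_i]_\Delta\,
 F_{\hD}(L;\lambda)\overline{F_{\hD}(L;\mu)}.
\]
\end{thm}

\noindent
{\it Proof.}
By Lemma \ref{kirby}, the factor in front of the sum defining
$\tau_{D(\Delta)}$ is $(\dim\Delta)^{-n-1}$. The link invariant is additive in
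each color, so we may substitute (\ref{color}) on each of the $n$ components.
Since $\Theta$ is a braided tensor $*$-functor on $\cB$ and $j$ is anti-linear,
the coloring by the $\Theta(\lambda_i\otimes\mu_i^{op})$ has the value
$F_{\hD}(L;\lambda)\overline{F_{\hD}(L;\mu)}$. \hfill $\Box$

\end{document}
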